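\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\se}{\sqrt{\varepsilon}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ao}{\mathbb{A}}
\newcommand{\Lo}{\mathbb{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\psin}{\psi_n}
\newcommand{\psie}{\psi_n^{\e}}
\newcommand{\lan}{\lambda_n}
\newcommand{\Op}{\mathrm{Op}_{\e}}
\newcommand{\no}{\noindent}
\DeclareMathOperator{\dv}{div}

\title[Wave packets in a locally periodic medium]
{A short proof of the Allaire--Palombaro theorem on wave packets in a locally periodic medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

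\begin{document}

\begin{abstract}
Allaire and Palombaro proved that, in a locally periodic medium, a Schr\"odinger wave packet placed at a critical point of a simple Bloch eigenvalue remains the product of a Bloch wave and of an envelope driven by a quadratic Hamiltonian. We give a short proof under the same hypotheses, with coefficients that are only measurable in the fast variable. We substitute position and momentum operators into the Taylor polynomial of the Bloch eigenfunction. Leibniz's rule then produces the homogenized operator, and one energy estimate gives strong convergence.

\vskip.3truecm
\noindent{\bf Key words:} Bloch waves, wave packets, homogenization, Schr\"odinger equation.

\vskip.2truecm
\noindent{\bf 2020 Mathematics Subject Classification:} 35B27, 35J10, 81Q20.
\end{abstract}

\maketitle

\section{Introduction}

\no
This note concerns the limit $\e\to0$ in the Cauchy problem
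\begin{equation}\label{start}
\left\{
\begin{array}{ll}
\displaystyle \frac{i}{\e}\frac{\partial u_\e}{\partial t}
-\dv\Big(A\Big(x,\frac x\e\Big)\nabla u_\e\Big)
+\frac1{\e^2}\,c\Big(x,\frac x\e\Big)u_\e=0 & \text{in }\R^N\times\R^+,\\[3mm]
u_\e(0,x)=u^0_\e(x) & \text{in }\R^N.
\end{array}
\right.
\end{equation}
The matrix $A(x,y)$ and the potential $c(x,y)$ are real, bounded and periodic in $y$. Freezing the slow variable $x$ leads to the Bloch eigenvalue problem
\begin{equation}\label{cell}
-(\nabla_y+2i\pi\theta)\cdot\big(A(x,y)(\nabla_y+2i\pi\theta)\psin\big)+c(x,y)\psin=\lan(x,\theta)\psin
\end{equation}
on the unit torus $\T^N$. In the semi-classical picture, a wave packet in the $n$-th band travels along the Hamiltonian flow of $\lan(x,\theta)$; see \cite{PST} and its references. At a critical point $(x^n,\theta^n)$ of $\lan$ the packet does not travel, and the question is how its shape evolves.

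Allaire and Palombaro \cite[Theorem 3.2]{AP} answered this question when $\lan(x^n,\theta^n)$ is simple. For initial data
\begin{equation}\label{wp}
u^0_\e(x)=\psin\Big(x^n,\frac x\e,\theta^n\Big)\,e^{2i\pi\theta^n\cdot x/\e}\,v^0\Big(\frac{x-x^n}{\se}\Big)
\end{equation}
they showed that $u_\e$ keeps this form asymptotically, up to the phase $e^{i\lan(x^n,\theta^n)t/\e}$. The envelope $v^0$ is replaced by the solution $v$ of
\begin{equation}\label{hom}
\left\{
\begin{array}{ll}
\displaystyle i\frac{\partial v}{\partial t}-\dv(A^*\nabla v)+\dv(vB^*z)+c^*v+vD^*z\cdot z=0 & \text{in }\R^N\times\R^+,\\[3mm]
v(0,z)=v^0(z) & \text{in }\R^N.
\end{array}
\right.
\end{equation}
Here $c^*$ is the constant \eqref{cstar} below and, at the point $(x^n,\theta^n)$,
\begin{equation}\label{coef}
A^*_{kl}=\frac1{8\pi^2}\frac{\partial^2\lan}{\partial\theta_k\partial\theta_l},\qquad
B^*_{kl}=\frac1{2i\pi}\frac{\partial^2\lan}{\partial\theta_k\partial x_l},\qquad
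D^*_{kl}=\frac12\frac{\partial^2\lan}{\partial x_k\partial x_l}.
\end{equation}
Their proof extracts a two-scale limit and passes to the limit term by term against an oscillating test function. It recognizes $A^*$, $B^*$, $D^*$ through three integral identities for the second derivatives of $\lan$, and a further computation shows that \eqref{hom} conserves the $L^2$ norm.

We know of no other proof in this generality. For constant $A$ and $c=c_0(x)+c_1(y)$, Carles and Sparber \cite{CS} follow packets along general trajectories, with a convergence rate. They solve a hierarchy of three cell equations, again using an identity for the Hessian, and then estimate the remainder. Watson, Lu and Weinstein \cite{WLW} go one order further and note that the method extends to non-separable potentials. Meng \cite{Meng} constructs localized quasimodes for smooth two-scale potentials by an operator-valued Weyl calculus. These works do not treat a measurable matrix $A$.

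Our purpose is to give a simpler proof of the full theorem (Theorem \ref{main}). We take the second-order Taylor polynomial of $\psin$ in $(x,\theta)$, and replace $x-x^n$ by $\se z$ and $\theta-\theta^n$ by $\se\,\nabla_z/(2i\pi)$. If these two operators commuted, equation \eqref{cell} would say at once that the envelope is driven by the Hessian of $\lan$. Their commutator contributes a single term, which gives $c^*$. So the Hessian is never computed, and the only explicit calculation on the cell is \eqref{rdef}--\eqref{rpsi}. The symmetry of the homogenized operator is inherited from that of the original one. No two-scale compactness is used.

The ingredients have precedents. Quantizing an eigenfunction to obtain an intertwining operator is the operator separation of variables described by Belov, Dobrokhotov and Tudorovskiy \cite{BDT}; see also \cite{DGR,PST}. Truncated Taylor expansions of Bloch waves were used by Benoit and Gloria \cite{BG}. Comparison with an approximate solution is the strategy of \cite{CS}, and our first-order term is the one in the test function of \cite{AP}. The point of this note is that, after truncation in both $x$ and $\theta$, all symbols are polynomials. Leibniz's rule then replaces the pseudodifferential calculus, and an $H^{-1}$ bound on the residual accommodates the rough coefficients.

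When the Hessian of $\lan$ is positive definite, the eigenfunctions of the homogenized operator decay exponentially \cite[Proposition 3.5]{AP}. That statement involves only \eqref{hom}, and we do not return to it. The analogous problem for the wave equation is treated in \cite{AF}.

\section{Preliminaries}

\no
This section fixes the hypotheses and builds the approximate solutions. As in \cite{AP}, the coefficients are real Carath\'eodory functions in $C_b(\R^N;L^\infty(\T^N))$, and $A$ is symmetric and uniformly coercive. The eigenvalues of \eqref{cell} are listed increasingly with multiplicity, and the eigenfunctions have norm one in $L^2(\T^N)$.

\medskip
\no{\bf Hypothesis H1.} The eigenvalue $\lan(x^n,\theta^n)$ is simple, and both $\nabla_x\lan$ and $\nabla_\theta\lan$ vanish at $(x^n,\theta^n)$.

\medskip
\no{\bf Hypothesis H2.} Near $x^n$, the $L^\infty(\T^N)$-valued maps $x\mapsto A(x,\cdot)$ and $x\mapsto c(x,\cdot)$ are $C^2$.

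\medskip
\no{\bf Notation.} We take $0<\e\le1$ and fix a representative of $\theta^n$ in $\R^N$. Written without arguments, $\lan$, $\psin$, $A$ and their derivatives are evaluated at $(x^n,\theta^n)$. The dot product is bilinear, while $\langle\cdot,\cdot\rangle$ is the Hermitian $L^2$ product and its extension to $H^{-1}\times H^1$. The variable on $\R^N$ is $z=(x-x^n)/\se$, and $\nabla$, $\dv$ refer to it. For a function or distribution $\rho$ on $\T^N$ we put
$$
\rho^\e(z)=\rho\Big(\frac{x^n}{\e}+\frac z{\se}\Big).
$$
We write $\cS$ for the Schwartz space of $\R^N$ and $\|\cdot\|_0$ for the $L^2(\R^N)$ norm. On $H^1(\R^N)$ we use the norm $\|u\|_1^2=\|u\|_0^2+\e\|\nabla u\|_0^2$, whose dual norm is $\|\cdot\|_{-1}$. Thus
\begin{equation}\label{dual}
\|g+\se\dv h\|_{-1}\le\|g\|_0+\|h\|_0 .
\end{equation}

Set $\cD_\theta=\nabla_y+2i\pi\theta$ and
$$
\Lo(x,\theta)=-\cD_\theta\cdot A(x,y)\cD_\theta+c(x,y)-\lan\ :\ H^1(\T^N)\to H^{-1}(\T^N),
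$$
with the abbreviations $\cD=\cD_{\theta^n}$ and $\Lo=\Lo(x^n,\theta^n)$. We use three classical facts.

\begin{enumerate}
\item[(a)] For $g\in H^{-1}(\T^N)$, the equation $\Lo\chi=g$ has a solution $\chi\in H^1(\T^N)$ if and only if $\langle g,\psin\rangle=0$. This is the Fredholm alternative.
\item[(b)] Near $(x^n,\theta^n)$, the pair $(\lan,\psin)$ can be chosen $C^2$ with values in $\R\times H^1(\T^N)$. To see this, apply the implicit function theorem to $(\mu,\psi)\mapsto((\Lo(x,\theta)-\mu)\psi,\langle\psi,\psin\rangle-1)$, whose differential at $(0,\psin)$ is invertible by (a), and then normalize. We fix any such choice.
\item[(c)] $\psin\in L^\infty(\T^N)$. Indeed, $H^1_{\rm loc}$ solutions of $-\dv_y(A\nabla_yu)+Vu=0$, with real bounded coefficients and uniformly coercive $A$, are locally bounded \cite[Theorem 8.17]{GT}. This applies to the real and imaginary parts of $e^{2i\pi\theta^n\cdot y}\psin$.
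\end{enumerate}

The constant in \eqref{hom} is
\begin{equation}\label{cstar}
c^*=\int_{\T^N}\Big[A\cD\psin\cdot\nabla_x\overline{\psin}-\psin\dv_x\big(A\,\overline{\cD\psin}\big)\Big]\,dy .
\end{equation}
Expanding $\dv_x$ by the product rule gives the three-term formula of \cite{AP}.

\begin{lemma}\label{osc}
Let $s\in\{-1,0,1\}$ and $\rho\in H^s(\T^N)$. Then $\|\rho^\e g\|_s$ is bounded uniformly in $\e$ and in $g$ ranging over a bounded subset of $\cS$. Moreover $\langle\psie f,\psie g\rangle\to\langle f,g\rangle$ for all $f,g\in\cS$.
\end{lemma}

\begin{proof}
Tile $\R^N$ by cubes of side $\se$. If $s=0$, the mean of $|\rho^\e|^2$ on each cube is $\|\rho\|^2_{L^2(\T^N)}$. We have $|g|^2\le C(1+|z|)^{-2N}$, and this integrable weight varies by a bounded factor on each cube. This gives the bound for $s=0$. The other two cases follow from
$$
\se\,\partial_k(\rho^\e g)=(\partial_{y_k}\rho)^\e g+\se\,\rho^\e\partial_kg .
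$$
For $s=-1$, write $\rho=\rho_0+\dv_y\rho_1$ with $\rho_0,\rho_1$ in $L^2$, apply this identity to the components of $\rho_1$, and use \eqref{dual}. Finally, $|\psie|^2-1$ is bounded and has mean zero on each cube, so it tends to zero weakly-$*$ in $L^\infty$.
\end{proof}

Consider a polynomial $F=\sum F_{j\alpha\beta}(y)\,\e^jX^\alpha\Theta^\beta$ in $\e$, $X=x-x^n$ and $\Theta=\theta-\theta^n$. We associate with it the operator
$$
\Op(F)f=\sum F^\e_{j\alpha\beta}(z)\,\e^j\,(\se z)^\alpha\Big(\frac{\se}{2i\pi}\nabla\Big)^\beta f,\qquad f\in\cS .
$$
Call $2j+|\alpha|+|\beta|$ the \emph{weight} of a monomial. If $F$ has coefficients in $H^s(\T^N)$ and all its monomials have weight at least $m$, Lemma \ref{osc} gives
\begin{equation}\label{size}
\|\Op(F)f\|_s=O(\e^{m/2})\quad\text{uniformly on bounded subsets of }\cS .
\end{equation}
If the coefficients are in $L^2(\T^N)$, Leibniz's rule reads
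\begin{equation}\label{leibniz}
(\se\,\nabla+2i\pi\theta^n)\,\Op(F)=\Op\big((\cD_{\theta^n+\Theta}+\e\nabla_X)F\big),
\end{equation}
since $\se\,\nabla$ acts as $\nabla_y$ on the coefficient, as $\e\nabla_X$ on $(\se z)^\alpha$, and as $2i\pi\Theta$ on the last factor.

We now compare the rescaled operator
$$
P_\e=-(\se\,\nabla+2i\pi\theta^n)\cdot A\Big(x,\frac x\e\Big)(\se\,\nabla+2i\pi\theta^n)+c\Big(x,\frac x\e\Big)-\lan,
$$
in which $x=x^n+\se z$, with the operator
$$
Qf=-\dv(A^*\nabla f)+B^*z\cdot\nabla f+\overline{c^*}f+fD^*z\cdot z .
$$

\begin{lemma}\label{key}
Under {\bf H1} and {\bf H2} there are continuous linear maps $T_\e:\cS\to H^1(\R^N)$ such that, uniformly for $f$ in bounded subsets of $\cS$,
\begin{equation}\label{inter}
\|T_\e f-\psie f\|_1\to0\qquad\text{and}\qquad\|\e^{-1}P_\e T_\e f-\psie Qf\|_{-1}\to0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\tilde A$, $\tilde c$ and $\Psi$ be the second-order Taylor polynomials of $A$, $c$ and $\psin$ in $(X,\Theta)$. Define $\tilde\Lo(X,\Theta)$ and $\tilde P_\e$ as $\Lo(x,\theta)$ and $P_\e$, with $\tilde A,\tilde c$ in place of $A,c$. We set
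$$
T_\e=\Op(F),\qquad F=\Psi+\e\chi,
$$
with $\chi\in H^1(\T^N)$ to be chosen. The constant term of $F$ is $\psin$, so the first limit in \eqref{inter} follows from \eqref{size}.

We write $\equiv$ for equality of polynomials with coefficients in $H^{-1}(\T^N)$, up to monomials of weight at least $3$. By {\bf H1}, the second-order Taylor polynomial of $\lan(x,\theta)-\lan$ is the real quadratic form
$$
q(X,\Theta)=4\pi^2A^*\Theta\cdot\Theta+2i\pi B^*X\cdot\Theta+D^*X\cdot X .
$$
Equation \eqref{cell} says that $\Lo(x,\theta)\psin(x,\cdot,\theta)=(\lan(x,\theta)-\lan)\psin(x,\cdot,\theta)$. Its two sides have the same Taylor expansion, that is,
\begin{equation}\label{taylor}
\tilde\Lo\Psi\equiv q\,\psin .
\end{equation}

Multiplication by $\tilde A$ or $\tilde c$ passes inside $\Op$, because the derivatives in $\Op$ stand on the right. Two applications of \eqref{leibniz} therefore give $\tilde P_\e T_\e=\Op(G)$, where
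$$
G=-(\cD_{\theta^n+\Theta}+\e\nabla_X)\cdot\tilde A\,(\cD_{\theta^n+\Theta}+\e\nabla_X)F+(\tilde c-\lan)F .
$$
The part of $G$ free of $\e$ is $\tilde\Lo\Psi$. As $\e$ has weight $2$, the coefficient of $\e$ matters only at $X=\Theta=0$, and higher powers of $\e$ do not matter. By \eqref{taylor},
\begin{equation}\label{rdef}
G\equiv q\,\psin+\e(\Lo\chi+r),\qquad r=-\cD\cdot(A\nabla_x\psin)-\dv_x(A\cD\psin).
\end{equation}
One integration by parts and \eqref{cstar} give
\begin{equation}\label{rpsi}
\langle r,\psin\rangle=\int_{\T^N}\Big[A\nabla_x\psin\cdot\overline{\cD\psin}-\overline{\psin}\dv_x(A\cD\psin)\Big]dy=\overline{c^*}.
\end{equation}
By (a) we can choose $\chi$ so that $\Lo\chi=\overline{c^*}\psin-r$. Then $G\equiv(q+\e\overline{c^*})\psin$. Since $\Op((q+\e\overline{c^*})\psin)=\e\psie Q$, estimate \eqref{size} yields
$$
\|\e^{-1}\tilde P_\e T_\e f-\psie Qf\|_{-1}=O(\se).
$$

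It remains to replace $\tilde P_\e$ by $P_\e$. Let $\gamma>0$. By {\bf H2} for small $X$, and by the boundedness of $A$ and $c$ elsewhere,
$$
|A(x^n+X,y)-\tilde A(X,y)|+|c(x^n+X,y)-\tilde c(X,y)|\le\gamma|X|^2+C_\gamma|X|^3 .
$$
By continuity in $X$, this holds for all $X$ and all $y$ outside a fixed null set. At $X=\se z$ the right side is at most $\e(\gamma+C_\gamma\se)(1+|z|^2)^2$. After multiplication by $(1+|z|^2)^2$, both $T_\e f$ and $(\se\,\nabla+2i\pi\theta^n)T_\e f$ remain bounded in $L^2$, by \eqref{leibniz} and Lemma \ref{osc}. Hence \eqref{dual} gives
$$
\|\e^{-1}(P_\e-\tilde P_\e)T_\e f\|_{-1}\le C(\gamma+C_\gamma\se),
$$
with $C$ independent of $\gamma$ and $\e$. Let $\e\to0$ and then $\gamma\to0$.
\end{proof}

\section{Main results}

\no
Define $v_\e$ by
\begin{equation}\label{form}
u_\e(t,x)=e^{i\lan t/\e}\,e^{2i\pi\theta^n\cdot x/\e}\,v_\e\Big(t,\frac{x-x^n}{\se}\Big).
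\end{equation}
Then \eqref{start} with the data \eqref{wp} becomes $i\partial_tv_\e+\e^{-1}P_\e v_\e=0$, $v_\e(0)=\psie v^0$. Its solution is $v_\e(t)=U_\e(t)(\psie v^0)$, where $U_\e(t)=e^{itP_\e/\e}$. We first record the standard bounds for this group.

\begin{lemma}\label{apriori}
The operators $U_\e(t)$ are unitary on $L^2(\R^N)$. If $g\in H^1(\R^N)$, then $U_\e(\cdot)g\in C(\R;H^1)\cap C^1(\R;H^{-1})$ and $\|U_\e(t)g\|_1\le C\|g\|_1$, with $C$ independent of $t$ and $\e$.
\end{lemma}

\begin{proof}
For a large constant $\kappa$, the Hermitian form $\langle(P_\e+\kappa)g,g\rangle$ is equivalent to $\|g\|_1^2$, uniformly in $\e$. So $P_\e$ is self-adjoint with form domain $H^1$. The claims follow from the spectral theorem, since $U_\e(t)$ commutes with $(P_\e+\kappa)^{1/2}$.
\end{proof}

\begin{theorem}[Allaire--Palombaro]\label{main}
Suppose that {\bf H1} and {\bf H2} hold, and let $u^0_\e$ be given by \eqref{wp} with $v^0\in L^2(\R^N)$. Problem \eqref{hom}, with the coefficients \eqref{coef} and \eqref{cstar}, has a unique distributional solution $v\in C(\R^+;L^2(\R^N))$. For every $\tau>0$, the function $v_\e$ in \eqref{form} satisfies
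\begin{equation}\label{conv}
\lim_{\e\to0}\ \sup_{0\le t\le\tau}\int_{\R^N}\big|v_\e(t,z)-\psie(z)v(t,z)\big|^2\,dz=0 .
\end{equation}
\end{theorem}

\begin{remark}
In \cite{AP} the datum $v^0$ is in $H^1(\R^N)$ and the origin is placed at $x^n$. Then $\psie(z)=\psin(z/\se)$, and \eqref{conv} is exactly the strong two-scale convergence asserted there. The Hessian of $\lan$ may be indefinite or degenerate.
\end{remark}

We solve \eqref{hom} with the classical formula for quadratic Hamiltonians (compare \cite[Chapter 4]{Fo}), which we derive for completeness. Write the equation as $i\partial_tv+\Ao^*v=0$; the star is a label and does not denote an adjoint.

\begin{proposition}\label{group}
On $\cS$, the operator $\Ao^*$ is symmetric and equals $Q$. There is a unitary group $U(t)$ on $L^2(\R^N)$ such that $U(t)v^0$ is the unique solution of \eqref{hom} in $C(\R^+;L^2(\R^N))$. If $f\in\cS$, then $U(\cdot)f\in C^1(\R;\cS)$.
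\end{proposition}

\begin{proof}
For $f\in\cS$, the real numbers $\langle\e^{-1}P_\e T_\e f,T_\e f\rangle$ converge to $\langle Qf,f\rangle$, by Lemmas \ref{osc} and \ref{key}. Hence $Q$ is symmetric. As $A^*$, $D^*$ are real and $B^*$ is purely imaginary, the formal adjoint of $Q$ is $\Ao^*$. So $\Ao^*=Q$.

Let $S(t,z,\zeta)$ be a real quadratic form in $(z,\zeta)$. The function $a(t)e^{2i\pi S}$ solves $i\partial_tw+Qw=0$ provided that
$$
2\pi\,\partial_tS=q(z,\nabla_zS),\qquad ia'+\big(\overline{c^*}-2i\pi\dv(A^*\nabla_zS)\big)a=0 .
$$
These are ordinary differential equations for $a$ and the coefficients of $S$. Solve them with $S(0,z,\zeta)=z\cdot\zeta$ and $a(0)=1$, on an interval $|t|\le t_0$ so short that $\nabla_z\nabla_\zeta S$ stays invertible. For $f\in\cS$, with Fourier transform $\hat f(\zeta)=\int e^{-2i\pi z\cdot\zeta}f\,dz$,
$$
w(t,z)=a(t)\int_{\R^N}e^{2i\pi S(t,z,\zeta)}\hat f(\zeta)\,d\zeta
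$$
is then a solution with $w(0)=f$. It is built from $f$ by Fourier transforms, multiplications by quadratic phases and an invertible linear change of variable, all smooth in $t$. Hence $w\in C^1([-t_0,t_0];\cS)$. Since $t_0$ does not depend on $f$, iteration extends $w$ to a solution in $C^1(\R;\cS)$.

By the symmetry of $Q$, every solution in $C^1(\R;\cS)$ has constant $L^2$ norm, and so is determined by its initial value. Thus $U(t)f=w(t)$ defines a group of isometries, which extends by density to a unitary group on $L^2$. The function $U(t)v^0$ is a uniform $L^2$ limit of such solutions, so it is continuous in $t$ and solves \eqref{hom}.

Conversely, let $v\in C(\R^+;L^2)$ solve \eqref{hom}. Then $\frac d{dt}\langle v(t),g\rangle=i\langle v(t),Qg\rangle$ for $g\in C_c^\infty$, and by density for $g\in\cS$. It follows that $\langle v(t),U(t)f\rangle$ is constant for each $f\in\cS$. Hence $v(t)=U(t)v^0$.
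\end{proof}

\no{\bf Proof of Theorem \ref{main}.}
Existence and uniqueness of $v$ are in Proposition \ref{group}. For $f\in L^2(\R^N)$ put
$$
E_\e(t)f=U_\e(t)(\psie f)-\psie\,U(t)f .
$$
We must show that $\|E_\e(t)v^0\|_0\to0$ uniformly on $[0,\tau]$.

\medskip
\no{\bf First step.} Let $f\in\cS$ and $w(t)=U(t)f$. The function
$$
e_\e(t)=T_\e w(t)-U_\e(t)T_\e f
$$
belongs to $C(\R;H^1)\cap C^1(\R;H^{-1})$, vanishes at $t=0$, and solves
$$
i\partial_te_\e+\e^{-1}P_\e e_\e=R_\e,\qquad R_\e=\e^{-1}P_\e T_\e w-T_\e Qw .
$$
For $0\le t\le\tau$, both $w(t)$ and $Qw(t)$ stay in a bounded subset of $\cS$. So $\|R_\e(t)\|_{-1}\to0$ uniformly on $[0,\tau]$ by Lemma \ref{key}, and $\|e_\e(t)\|_1\le C$ by Lemmas \ref{osc}, \ref{key} and \ref{apriori}. Pair the equation with $e_\e$ and take imaginary parts. As $\langle P_\e e_\e,e_\e\rangle$ is real, we get
$$
\|e_\e(t)\|_0^2=2\,{\rm Im}\int_0^t\langle R_\e,e_\e\rangle\,ds\le2C\tau\sup_{[0,\tau]}\|R_\e\|_{-1}\longrightarrow0 .
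$$
By the first limit in \eqref{inter} and the unitarity of $U_\e(t)$, we may replace $T_\e$ by multiplication by $\psie$ in both terms of $e_\e$. Hence $\|E_\e(t)f\|_0\to0$ uniformly on $[0,\tau]$.

\medskip
\no{\bf Second step.} Both groups are unitary, so the norm of $E_\e(t)$ on $L^2$ is at most $2\|\psin\|_{L^\infty}$, which is finite by (c). For $v^0\in L^2$ and any $f\in\cS$, the first step gives
$$
\limsup_{\e\to0}\ \sup_{0\le t\le\tau}\|E_\e(t)v^0\|_0\le2\|\psin\|_{L^\infty}\|v^0-f\|_0 .
$$
Since $\cS$ is dense in $L^2$, this proves \eqref{conv}. \hfill$\Box$

\begin{remark}
The terms of weight at most one in $T_\e f$ are
$$
\psie f+\se\sum_{k=1}^N\bigg[\frac1{2i\pi}\Big(\frac{\partial\psin}{\partial\theta_k}\Big)^\e\frac{\partial f}{\partial z_k}+z_k\Big(\frac{\partial\psin}{\partial x_k}\Big)^\e f\bigg].
$$
Up to the Bloch phase, this is the test function of \cite{AP}. Adding the terms of weight two makes the residual small in norm, which is why compactness is not needed. The operator $Q$ also appears in \cite[Remark 3.6]{AP}, as the outcome of a formal expansion. The equality $Q=\Ao^*$ amounts to ${\rm tr}\,B^*+2i\,{\rm Im}\,c^*=0$, which is checked there by computation and follows here from the symmetry of $P_\e$.
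\end{remark}

\begin{thebibliography}{99}

\bibitem{AF} G. Allaire and L. Friz, \emph{Localization of high-frequency waves propagating in a locally periodic medium}, Proc. Roy. Soc. Edinburgh Sect. A 140 (2010), 897--926.

\bibitem{AP} G. Allaire and M. Palombaro, \emph{Localization for the Schr\"odinger equation in a locally periodic medium}, SIAM J. Math. Anal. 38 (2006), 127--142. Statement numbers refer to arXiv:1502.02455.

\bibitem{BDT} V. V. Belov, S. Yu. Dobrokhotov and T. Ya. Tudorovskiy, \emph{Operator separation of variables for adiabatic problems in quantum and wave mechanics}, J. Engrg. Math. 55 (2006), 183--237; arXiv:math-ph/0503041.

\bibitem{BG} A. Benoit and A. Gloria, \emph{Long-time homogenization and asymptotic ballistic transport of classical waves}, Ann. Sci. \'Ec. Norm. Sup\'er. 52 (2019), 703--759; arXiv:1701.08600.

\bibitem{CS} R. Carles and C. Sparber, \emph{Semiclassical wave packet dynamics in Schr\"odinger equations with periodic potentials}, Discrete Contin. Dyn. Syst. Ser. B 17 (2012), 759--774; arXiv:1101.3136.

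\bibitem{DGR} M. Dimassi, J.-C. Guillot and J. Ralston, \emph{On effective Hamiltonians for adiabatic perturbations of magnetic Schr\"odinger operators}, Asymptot. Anal. 40 (2004), 137--146; arXiv:math-ph/0401017.

\bibitem{Fo} G. B. Folland, \emph{Harmonic Analysis in Phase Space}, Princeton University Press, 1989.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{Meng} L. Meng, \emph{Approximate eigenfunctions for some aperiodic crystals}, arXiv:2607.08320 (2026).

\bibitem{PST} G. Panati, H. Spohn and S. Teufel, \emph{Effective dynamics for Bloch electrons: Peierls substitution and beyond}, Comm. Math. Phys. 242 (2003), 547--578.

\bibitem{WLW} A. B. Watson, J. Lu and M. I. Weinstein, \emph{Wavepackets in inhomogeneous periodic media: effective particle-field dynamics and Berry curvature}, J. Math. Phys. 58 (2017), 021503; arXiv:1611.03408.

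\end{thebibliography}

\end{document}
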